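\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Target Space Entanglement\\ in Weakly Coupled Yang--Mills Matrix Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a single matrix, target space entanglement reduces to a problem of free fermions, and the ground state entropy of an interval grows like $\log N$. For several interacting matrices it has been conjectured to grow like $N^2$. We prove this growth for massive Yang--Mills quantum mechanics of $D\geq3$ matrices at fixed small 't~Hooft coupling $\lambda$, and we determine the first two terms of the coefficient. The leading term is $\frac34(D-1)(D-2)\,r^2(1-r)N^2\lambda^2\log(1/\lambda)$, where $r$ is the fraction of eigenvalues in the region. Both terms depend on the region only through $r$, so they do not follow an area law. The proof disentangles the ground state by an explicit flow and computes the entanglement rate uniformly in $N$.
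\end{abstract}

\section{Introduction}

In matrix models of gravity, space is built from matrix eigenvalues. The entanglement of a spatial region is then an entanglement in target space \cite{MR,DKMT}. For one matrix the eigenvalues are free fermions \cite{Das,HM}. Sugishita \cite{S1,S2} showed that the entropy of a Slater determinant state is at most $N\log2$, and obtained $\frac13\log N+\cO(1)$ for an interval in the ground state on a circle. Ref.~\cite{S2} closes by raising the problem of multi-matrix models.

Das, Kaushal, Mandal and Trivedi \cite{DKMT} defined the entropy for such models and conjectured that it is of order $N^2$ for D0 branes (see also Ref.~\cite{DKLMT}). Hampapura, Harper and Lawrence \cite{HHL} studied well separated branes in the Born--Oppenheimer approximation. Other partitions of matrix entries, and area laws from gauge edge modes, are treated in Refs.~\cite{GHJP,FH} and reviewed in Ref.~\cite{FF}. To our knowledge, the $N^2$ term has not been computed with a controlled error for an interacting multi-matrix ground state.

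We do this for the massive bosonic Yang--Mills model at weak coupling. The answer has the $\lambda^2\log\lambda$ form known from second order perturbation theory \cite{BMV}. The difficulty is the order of limits. At fixed $\lambda$ the state contains of order $\lambda^2N^2$ quanta, so its reduced density matrix is not a small perturbation of a pure state. We instead transport the wave function towards the Gaussian and integrate the change of entropy. Entanglement rates have been used to bound entropies in Refs.~\cite{Bravyi,VMV}, disentangling flows appear in Ref.~\cite{Kehrein}, and transport of matrix measures in Ref.~\cite{GS}. The new step here is an asymptotically exact evaluation of the rate.

Section~\ref{sec:def} gives the definition and the result. We estimate the ground state in Sec.~\ref{sec:gs}, freeze the eigenvalues in Sec.~\ref{sec:fixed}, analyze the flow in Sec.~\ref{sec:flow}, and finish the proof in Sec.~\ref{sec:end}.

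\section{Definition of entanglement entropy for several matrices}\label{sec:def}

Let $X_1,\dots,X_D$ be Hermitian $N\times N$ matrices, and put $d=D-1$. We use the inner product $(M,M')=N\tr M^\dagger M'$, summed over components for tuples. Its norm is $|M|$, and gradients and the Laplacian $\Delta$ refer to it. We write $\|M\|$ for the operator norm, $\|\cdot\|_2$ for $L^2$ norms, and $\tau=N^{-1}\tr$. The Hamiltonian is
\begin{equation}
H=-\Delta+\tfrac14|X|^2+\lambda V,\qquad V=-\frac N4\sum_{a,b}\tr[X_a,X_b]^2 .
\end{equation}
Up to a rescaling, this is the model with Lagrangian $\frac12\sum\tr(\dot X_a^2-M_0^2X_a^2)+\frac14g_{\rm YM}^2\sum\tr[X_a,X_b]^2$, where $\lambda=g_{\rm YM}^2N/4M_0^3$. Its ground state $\psi$ is unique and positive, hence a $U(N)$ singlet. It is also a Schwartz function.

Following Refs.~\cite{DKMT,HHL}, we diagonalize $X_D=\diag x$ and call the other $d$ matrices $Y_a$. The gauge-fixed wave function is
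\begin{equation}
\Psi(x,Y)\propto\prod_{i<j}(x_i-x_j)\;\psi(Y,\diag x).
\end{equation}
Take a region $B\subset\mathbb R$. In the sector with $m$ eigenvalues in $B$, label those eigenvalues first and write
\begin{equation}
Y_a=\begin{pmatrix}U_a&J_a\\ J_a^\dagger&E_a\end{pmatrix},\qquad U_a\text{ of size }m\times m .
\end{equation}
An observer in $B$ has access to $x_1,\dots,x_m$ and to the $U_a$. Let $P_m$ be the probability of the sector, and $\rho_m$ the normalized reduced density matrix of these variables. The target space entanglement entropy is\footnote{Keeping only observables invariant under the residual group $U(1)^m\rtimes S_m$ changes $S_B$ by at most $\log N!$, because the irreducible representations of this group have dimension at most $m!$. This does not affect our result.}
\begin{equation}
S_B=-\sum_mP_m\log P_m+\sum_mP_m\,S(\rho_m).
\end{equation}

To state the result, let $\eta(p)=p(1-\log p)$ and $\xi=\lambda^2r(1-r)/16$, and define
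\begin{align}
F_d(r,\lambda)=r^2\Big[\,&d\,\eta\big(\tfrac38(d-1)(1-r)^2\lambda^2\big)+\eta\big((d-1)^2\xi\big)\nonumber\\
&+\tfrac12(d-1)(d+2)\,\eta(\xi)+\tfrac12d(d-1)\,\eta(9\xi)\Big].\label{F}
\end{align}

\begin{theorem}\label{main}
Let $D\geq3$. Let $B$ be a finite union of intervals, possibly unbounded, such that
\[
r_B=\frac1{2\pi}\int_{B\cap[-2,2]}\sqrt{4-x^2}\,dx\in(0,1).
\]
There are $\lambda_0,C>0$, depending only on $D$ and $B$, such that for $0<\lambda\le\lambda_0$,
\begin{equation}
\limsup_{N\to\infty}\left|\frac{S_B}{N^2}-F_{D-1}(r_B,\lambda)\right|\le C\lambda^{8/3}\log\frac1\lambda .
\end{equation}
\end{theorem}

The theorem fixes both the $\lambda^2\log\lambda$ term and the $\lambda^2$ term. In particular, for all sufficiently large $N$,
\begin{equation}
\frac{S_B}{N^2}=\frac34(D-1)(D-2)\,r_B^2(1-r_B)\,\lambda^2\log\frac1\lambda+\cO(\lambda^2).
\end{equation}
Ref.~\cite{DKMT} also considers assigning the blocks $J_a$ to the observer. Since the state is pure in each sector, that entropy equals $S_{\mathbb R\setminus B}$. It is given by the same formula with $r_B$ replaced by $1-r_B$.

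Below, $\lambda$ is small, $N$ is large depending on $\lambda$, and
\[
\eps=\lambda^{7/4}.
\]
The constants $C$, and those in $\cO(\cdot)$, do not depend on $N$ or $\lambda$.

\subsection{Example: Half space for three matrices}

For $D=3$ and $B=(0,\infty)$ we have $r_B=1/2$, and
\[
F_2(\tfrac12,\lambda)=\frac12\,\eta\Big(\frac{3\lambda^2}{32}\Big)+\frac34\,\eta\Big(\frac{\lambda^2}{64}\Big)+\frac14\,\eta\Big(\frac{9\lambda^2}{64}\Big)=\frac3{16}\lambda^2\log\frac1\lambda+\cO(\lambda^2).
\]
At $\lambda=0$ the matrices $Y_a$ decouple, and the free fermion bound $S_B\le N\log2$ applies. Any fixed small $\lambda>0$ violates this bound by a factor of order $N$.

\section{Ground state at weak coupling}\label{sec:gs}

Let $\psi_0\propto e^{-|X|^2/4}$ be the free ground state, so that $\gamma=\psi_0^2\,dX$ is the standard Gaussian (GUE) measure. We use the same letter $\gamma$ for any subset of the variables. On $L^2(\gamma)$ the number operator is $\cN=-\Delta+X\cdot\nabla$, and $\langle\phi,\cN\phi\rangle=\|\nabla\phi\|_2^2$. The symbols $\bP$ and $\bE$ refer to $\psi^2dX$. Put
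\begin{equation}
\psi=\psi_0e^w,\qquad W=\nabla w,\qquad \Phi=\tfrac14V+\tfrac d4|X|^2,\qquad Z=W+\lambda\nabla\Phi .
\end{equation}
The first lemma shows that the gradient of $w$ is close to its first order value.

\begin{lemma}\label{gs}
There is a constant $K$ with $\bP(\max_a\|X_a\|>K)\le e^{-3N}$. For every $p\geq2$,
\[
\bE|W|^p\le C_p(\lambda N)^p,\qquad \bE|Z|^p\le C_p(\lambda^2N)^p .
\]
\end{lemma}

\begin{proof}
By the Feynman--Kac formula, $\psi^2dX$ is the limit as $T\to\infty$ of the law of $X(0)$ for the stationary Ornstein--Uhlenbeck process weighted by $\exp(-\lambda\int_{-T}^TV)$. Condition on the paths of all matrices except $X_a$. Then $V$ is a constant plus a nonnegative quadratic form in $X_a$. So $X_a(0)$ is a centered Gaussian with covariance at most the identity. Jensen's inequality gives
\[
\bE f(X_a)\le\int f\,d\gamma\qquad\text{for convex }f\geq0 .
\]
The function $\|X_a\|$ is $N^{-1/2}$-Lipschitz and has bounded Gaussian mean. Hence $\bE e^{N\|X_a\|}\le e^{CN}$, which proves the first claim. All moments of $\|X_a\|$ and of $\tr X_a$ are bounded for the same reason.

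Let $\mathcal E$ be the ground state energy. The operator
\[
\cL=\psi^{-1}(H-\mathcal E)\psi=\cN-2W\cdot\nabla
\]
generates a Markov semigroup preserving $\bP$. Thus $(1+\cL)^{-1}$ is a contraction on vector-valued $L^p(\bP)$. Commuting the annihilation operators $\nabla+X/2$ through $H$ gives the usual pull-through formula
\[
(1+\cL)W=-\lambda\nabla V .
\]
Since $|\nabla V|\le CN\max_a\|X_a\|^3$, the bound on $W$ follows.

Direct differentiation gives $\Delta V=2d\,(|X|^2-\sum_a(\tr X_a)^2)$. Therefore $\cN\Phi=V+\frac d2\sum_a(\tr X_a)^2+\text{const}$. Using $\nabla\cN=(1+\cN)\nabla$, we find
\[
(1+\cL)Z=-2\lambda(\Hess\Phi)W+\frac{\lambda d}2\,\nabla\sum_a(\tr X_a)^2 .
\]
The Hessian has norm at most $C(1+\max_a\|X_a\|^2)$, and $|\nabla(\tr X_a)^2|=2|\tr X_a|$. By H\"older's inequality the right side has $L^p$ norm at most $C_p(\lambda^2N+\lambda)$. This proves the last bound for $N\geq1/\lambda$.
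\end{proof}

We need two standard facts about a real unit vector $\phi\in L^2(\gamma)$. First, compare a reduced state of $\phi$ with the thermal state of $\cN$ with Boltzmann factor $\beta_0^2$, where $0<\beta_0\le1/2$. The entropy of any subset of the coordinates then obeys
\begin{equation}\label{gibbs}
S\le2\log(1/\beta_0)\,\|\nabla\phi\|_2^2+C\beta_0^2N^2 .
\end{equation}
Second, the inequalities of Gross and Talagrand \cite{Gross,Tal} give a coupling of $X\sim\phi^2\gamma$ and $X'\sim\gamma$ with
\begin{equation}\label{coupling}
\text{mean of }|X-X'|^2\;\le\;4\|\nabla\phi\|_2^2 .
\end{equation}

\begin{lemma}\label{fraction}
Let $r_0=\frac12\min(r_B,1-r_B)$. Then
\[
\bE|m/N-r_B|\le C\lambda^{2/3},\qquad \bP(|m/N-r_B|>r_0)\le C\lambda^2 .
\]
\end{lemma}

\begin{proof}
Apply \eqref{coupling} to $e^w$. The variable $\zeta=\tau((X_D-X_D')^2)$ has mean at most $C\lambda^2$. By the Hoffman--Wielandt inequality, at most $N\zeta/u^2$ ordered eigenvalues of $X_D$ differ by more than $u$ from those of $X_D'$. Wigner's theorem for $X_D'$ now gives
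\[
|m/N-r_B|\le\zeta/u^2+Cu+o(1),
\]
where the last term tends to zero in mean for fixed $u$. Take $u=\lambda^{2/3}$ for the first claim. For the second, take a small constant $u$ and use Markov's inequality.
\end{proof}

\section{Entanglement with fixed eigenvalues}\label{sec:fixed}

For fixed $x$, let $\phi_x(Y)\propto e^{w(Y,\diag x)}$ be normalized in $L^2(\gamma)$. We call $U$ the \emph{inner} variables and $(J,E)$ the \emph{outer} variables. The entanglement entropy between them is written $S(\phi_x)$.

\begin{lemma}\label{freeze}
$0\le S_B-\bE\,S(\phi_x)\le CN\log N$.
\end{lemma}

\begin{proof}
Within a sector, measuring $x$ is a local operation on each side. It cannot increase the average entanglement, which gives the lower bound.

For the upper bound, work in a fixed sector and write $S[\cdot]$ for the entropy of a set of variables. The difference between $S[U]$ and the average of $S(\phi_x)$ is the Holevo quantity of the inner reduced states of the $\phi_x$. It is at most the Holevo quantity of the $\phi_x$ themselves, which is $S[Y]=S[x]$. By subadditivity,
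\[
S(\rho_m)\le S[x_1,\dots,x_m]+S[U]\le\bE(S(\phi_x)\mid m)+2\sum_{i=1}^NS[x_i].
\]
Average the one-eigenvalue states over $i$ and $m$. The result is $1_B\varrho1_B+1_{\bar B}\varrho1_{\bar B}$, where $\varrho$ is the one-eigenvalue density matrix of $\Psi$. By concavity, the average of $S[x_i]$ is at most $S(\varrho)+\log2$.

The Vandermonde determinant is harmonic, so an integration by parts gives $\sum_i\|\partial_{x_i}\Psi\|_2^2\le N\|\nabla\psi\|_2^2\le CN^3$. Thus $\varrho$ has mean oscillator energy at most $CN^2$, and $S(\varrho)\le C\log N$. Finally, $-\sum P_m\log P_m\le\log(N+1)$.
\end{proof}

\subsection{Decomposition into channels}

Until Sec.~\ref{sec:end} we fix $x$ with $\max|x_i|\le K$, and put $r=m/N$. We assume $|r-r_B|\le r_0$. Flavor indices run from $1$ to $d$, and $\nabla$ acts on $Y$ only.

The terms of $\Phi$ that are quadratic in $Y$ do not couple different matrix entries, because $X_D$ is diagonal. The quartic part is $\frac N{16}\sum T_{aba'b'}\tr Y_aY_bY_{a'}Y_{b'}$, with the cyclically symmetric tensor
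\[
T_{aba'b'}=\delta_{ab}\delta_{a'b'}+\delta_{ab'}\delta_{ba'}-2\delta_{aa'}\delta_{bb'} .
\]
Expanding in blocks, the terms containing both inner and outer variables are
\[
\frac N4\sum T_{aba'b'}\tr\big(U_aJ_bE_{a'}J_{b'}^\dagger+U_aU_bJ_{a'}J_{b'}^\dagger\big).
\]
Choose a basis $h^\kappa$ of Hermitian $d\times d$ matrices with $\tr h^\kappa h^{\kappa'}=\delta_{\kappa\kappa'}$. Take it to consist of $d^{-1/2}$ times the identity, traceless symmetric matrices, and antisymmetric matrices. Then $T_{aba'b'}=\sum_\kappa\mu_\kappa h^\kappa_{ab}h^\kappa_{a'b'}$, where $\mu_\kappa=d-1,\,-1,\,3$ in the three cases. The multiplicities are $1$, $\frac12(d-1)(d+2)$ and $\frac12d(d-1)$.

We define $d+d^2$ \emph{channels}. Each has an inner Hermitian matrix $Q$, an outer Hermitian matrix $R$, and constants $g,\alpha,\beta$.
\begin{itemize}
\item For each flavor $a$,
\begin{gather*}
Q=U_a,\qquad R=\sum T_{aba'b'}J_bE_{a'}J_{b'}^\dagger,\\
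g=\tfrac14,\qquad \alpha=1,\qquad \beta=6(d-1)(1-r)^2 .
\end{gather*}
\item For each basis matrix $h$,
\begin{gather*}
Q=\sum h_{ab}(U_aU_b-r\delta_{ab}),\qquad R=\sum h_{ab}\big(J_aJ_b^\dagger-(1-r)\delta_{ab}\big),\\
g=\tfrac14\mu,\qquad \alpha=r,\qquad \beta=1-r .
\end{gather*}
\end{itemize}
Labelling all channels by $\kappa$, we have
\begin{equation}
\Phi=\Theta+\Phi_{\rm in}(U)+\Phi_{\rm out}(J,E)+\text{const},\qquad \Theta=\sum_\kappa g_\kappa\,(Q_\kappa,R_\kappa).
\end{equation}
Here $\Phi_{\rm in}$ and $\Phi_{\rm out}$ are $N$ times traces of polynomials in the blocks of $Y$ and $\diag x$, with bounded coefficients. With $\nu_\kappa=g_\kappa^2\alpha_\kappa\beta_\kappa$, Eq.~\eqref{F} reads
\begin{equation}\label{Fsum}
F_d(r,\lambda)=r^2\sum_\kappa\eta(\nu_\kappa\lambda^2).
\end{equation}

The matrices $Q_\kappa$ and $R_\kappa$ have Gaussian mean zero. For a fixed Hermitian $m\times m$ matrix $M$, Wick's theorem gives
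\begin{equation}\label{wick}
\begin{aligned}
\int Q_\kappa\,(Q_{\kappa'},M)\,d\gamma&=\delta_{\kappa\kappa'}\alpha_\kappa M+\cO(1)\,\tau(M)\,1_m,\\
\int R_\kappa\,(R_{\kappa'},M)\,d\gamma&=\delta_{\kappa\kappa'}\beta_\kappa M+\cO(1)\,\tau(M)\,1_m .
\end{aligned}
\end{equation}
Indeed, the contraction that pairs the two words in reverse order gives the first term, with a factor $r$ or $1-r$ for each internal index. Here we use $\sum_{b,a',b'}T_{aba'b'}T_{cba'b'}=6(d-1)\delta_{ac}$. The only other contraction, when present, gives the trace term. Channels of the two types are orthogonal by parity.

Let $\cB_\rho$ be the set where all blocks of all $Y_a$ have operator norm at most $\rho$. We call a smooth real unit vector $\phi\in L^2(\gamma)$ \emph{adapted to} a function $\Xi$ if
\[
\|\nabla\phi+\phi\nabla\Xi\|_2\le C\eps N .
\]
The core of the proof is the following statement.

\begin{proposition}\label{core}
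If $\phi$ is supported in $\cB_{K+1}$ and adapted to $\lambda\Phi$, then
\[
|S(\phi)-N^2F_d(r,\lambda)|\le CN^2\lambda\eps\log^2\lambda .
\]
\end{proposition}

\section{Entanglement along a disentangling flow}\label{sec:flow}

\subsection{The flow}

Call a vector field $v$ \emph{tame} if on $\cB_{K+3}$ its component matrices have bounded operator norm, and its derivative $v'$ is a bounded linear map for $|\cdot|$. The bounds must be uniform in $N$. Fixed matrix polynomials are tame, and a tame field has $|v|\le CN$.

Write $\nabla^*v=(Y,v)-\operatorname{div}v$. Transporting the density $\phi^2\gamma$ with velocity $2v$ gives the norm-preserving evolution
\begin{equation}
\partial_\sigma\phi_\sigma=G\phi_\sigma,\qquad G=\nabla^*v-2v\cdot\nabla .
\end{equation}
During a time $\lambda$, each point moves by $\cO(\lambda)$ in operator norm. We use two such flows in succession, so all supports stay inside $\cB_{K+3}$.

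\begin{lemma}\label{transport}
Suppose that $v$, $\nabla(\nabla^*v)$ and $\lambda^{-1}\nabla\Xi$ are tame, and that the initial state is adapted to $\Xi$. Then $\phi_\sigma$ is adapted to $\Xi_\sigma=\Xi-\sigma\nabla^*v$ for $0\le\sigma\le\lambda$.
\end{lemma}

\begin{proof}
Put $z=\nabla\phi_\sigma+\phi_\sigma\nabla\Xi_\sigma$. Differentiation gives
\[
\partial_\sigma z=Gz-2(v')^{T}\nabla\phi_\sigma+2\phi_\sigma(\Hess\Xi_\sigma)v .
\]
The operator $G$ is antisymmetric, and $\|\nabla\phi_\sigma\|_2\le\|z\|_2+C\lambda N$. Hence $\partial_\sigma\|z\|_2\le C\|z\|_2+C\lambda N$. Gronwall's inequality and $\lambda^2\le\eps$ finish the proof.
\end{proof}

The first flow removes $\Phi_{\rm in}+\Phi_{\rm out}$. Take
\[
v=\int_0^\infty\nabla e^{-u\cN}(\Phi_{\rm in}+\Phi_{\rm out})\,du ,
\]
so that $\nabla^*v=\Phi_{\rm in}+\Phi_{\rm out}+\text{const}$. This field is tame by Mehler's formula
\begin{equation}\label{mehler}
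\nabla e^{-u\cN}f(Y)=e^{-u}\int(\nabla f)\big(e^{-u}Y+\sqrt{1-e^{-2u}}\,Y'\big)\,d\gamma(Y').
\end{equation}
The flow acts separately on the inner and outer variables, so it preserves the entropy. After time $\lambda$ the state is adapted to $\lambda\Theta$.

For the second flow we attach a matrix-valued first order operator to each $Q$ and each $R$. Let $\nabla^U,\nabla^J,\nabla^E$ be the blocks of the gradient. For the two types of channel, set
\begin{align*}
\sL_Qf&=\nabla_a^Uf,&
\sL_Rf&=\sum T_{aba'b'}J_b(\nabla^E_{a'}f)J_{b'}^\dagger,\\
\sL_Qf&=\tfrac12\sum h_{ab}\big(U_a\nabla_b^Uf+\nabla_a^Uf\,U_b\big),&
\sL_Rf&=\tfrac12\sum h_{ab}\big(J_a(\nabla_b^Jf)^\dagger+\nabla_a^Jf\,J_b^\dagger\big).
\end{align*}
Gaussian integration by parts, over the inner and the outer variables respectively, gives
\begin{equation}\label{ibp}
\int\sL_Qf\,d\gamma=\int Qf\,d\gamma,\qquad\int\sL_Rf\,d\gamma=\int Rf\,d\gamma .
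\end{equation}
Let $e$ run over an orthonormal basis of Hermitian $m\times m$ matrices. Write $Q_e=(e,Q)$, $R_e=(e,R)$ and $L_e=(e,\sL_Q\,\cdot\,)$. Each $L_e$ is a real vector field in the inner variables, and \eqref{ibp} says that $L_e+L_e^*=Q_e$.

Now define $v$ by $v\cdot\nabla f=\sum_\kappa g_\kappa(R_\kappa,\sL_{Q_\kappa}f)$. This field is a matrix polynomial, and $\nabla^*v=\Theta$. Its generator is
\begin{equation}\label{gen}
G=\sum_{\kappa,e}g_\kappa\,(Q_{\kappa e}-2L_{\kappa e})\otimes R_{\kappa e},
\end{equation}
where the inner factors are antisymmetric and the outer factors are symmetric. By Lemma~\ref{transport}, the state at time $\sigma$ is adapted to $s\Theta$, where $s=\lambda-\sigma$. In particular,
\begin{equation}\label{small}
\|\nabla\phi_\sigma\|_2\le C\lambda N .
\end{equation}
At $s=0$ the gradient has norm at most $C\eps N$. By \eqref{gibbs} with $\beta_0=\eps$, the final entropy is at most $CN^2\eps^2\log(1/\eps)$. It remains to compute the entropy lost on the way.

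\subsection{Correlations across the cut}

Fix $0<s\le\lambda$, write $\phi$ for the state at that time, and fix a channel.

A \emph{test family} is a family of bounded real symmetric operators $A_e$, all acting on the same side. Put $A=\sum_ee\otimes A_e$, an $m\times m$ matrix of operators with norm $\|A\|$. Transposing its matrix indices gives its complex conjugate, so $\|A^T\|=\|A\|$. For a matrix function $M$, define
\[
\Lambda_A(M)=N\sum_{i,j}\langle\phi,A_{ij}M_{ji}\phi\rangle .
\]
For Hermitian $M$ this equals $\sum_e\langle A_e\phi,M_e\phi\rangle$. For any matrix-valued $\zeta\in L^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\Big|N\sum_{i,j}\langle\phi,A_{ij}\zeta_{ji}\rangle\Big|\le N\|A\|\,\|\zeta\|_2 .
\end{equation}

\begin{lemma}\label{corr}
We have
\begin{equation}\label{norms}
\|Q\phi\|_2^2=(\alpha r^2+\cO(\lambda))N^2,\qquad\|R\phi\|_2^2=(\beta r^2+\cO(\lambda))N^2 .
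\end{equation}
For outer and inner test families respectively,
\begin{equation}\label{rel}
\begin{aligned}
\Lambda_A(Q)&=-2sg\alpha\,\Lambda_A(R)+\cO(\eps N^2\|A\|),\\
\Lambda_A(R)&=-2sg\beta\,\Lambda_A(Q)+\cO(\eps N^2\|A\|).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be $\tau$ of a fixed polynomial in the blocks. It is $C/N$-Lipschitz on $\cB_{K+3}$, and its Gaussian variance is $\cO(N^{-2})$ by the Poincar\'e inequality. The complement of $\cB_{K+3}$ has exponentially small Gaussian measure. By \eqref{coupling} and \eqref{small}, $f$ is therefore within $\cO(\lambda)$ of its Gaussian mean in $L^2(\phi^2\gamma)$. Together with \eqref{wick}, this proves \eqref{norms}, and also
\begin{equation}\label{traces}
\|\tau(Q_\kappa)\phi\|_2+\|\tau(R_\kappa)\phi\|_2\le C\lambda\quad\text{for all }\kappa .
\end{equation}

We prove the first relation in \eqref{rel}. The outer operator $A_e$ commutes with $L_e$, so $\langle A_e\phi,Q_e\phi\rangle=2\langle A_e\phi,L_e\phi\rangle$. Since $\phi$ is adapted to $s\Theta$, we have $\|\sL_Q\phi+s\phi\,\sL_Q\Theta\|_2\le C\eps N$. Hence, by \eqref{CS},
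\begin{equation}\label{step1}
\Lambda_A(Q)=-2s\,\Lambda_A(\sL_Q\Theta)+\cO(\eps N^2\|A\|).
\end{equation}
The matrix $M=\sL_Q\Theta$ is a bounded linear combination of words. Each word contains exactly one factor $R_{\kappa'}$, and all its other letters are inner. Let $\overline M$ be the Gaussian mean of $M$ over the inner variables. We claim that
\begin{equation}\label{avg}
\Lambda_A(M)=\Lambda_A(\overline M)+\cO(\lambda N^2\|A\|).
\end{equation}

To see this, let $\cN$ act on the inner variables only. Write $M-\overline M=\int_0^\infty\cN M_u\,du$ with $M_u=e^{-u\cN}M$. Let $b$ run over an orthonormal basis of the inner variables. Integration by parts gives
\[
\Lambda_A(\cN M_u)=N\sum_{b,i,j}\Big[\langle\phi,A_{ij}(\partial_bM_u)_{ji}\,\partial_b\phi\rangle+\langle\partial_b\phi,A_{ij}(\partial_bM_u)_{ji}\,\phi\rangle\Big].
\]
By \eqref{mehler}, $\partial_bM_u$ is $e^{-u}$ times a Gaussian average of finitely many terms $M_1\,b\,M_2$. On the support of $\phi$, the norms of $M_1$ and $M_2$ are bounded by a polynomial in $\max_a\|Y_a'\|$, whose Gaussian mean is bounded.

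The first sum is then controlled by \eqref{CS} with $\zeta=M_1(\nabla_a\phi)M_2$. In the second sum, one of $M_1,M_2$ contains no outer variable, so its entries commute with those of $A$. If it is $M_2$, then
\[
\sum_{i,j}A_{ij}(M_1bM_2)_{ji}=\tr(b\,M_2AM_1).
\]
If it is $M_1$, the same sum equals $\tr(b^TM_1^TA^TM_2^T)$. In either case, applying the product of the three operator matrices to $\phi$ gives a matrix-valued function of norm at most $CN\|A\|$, after averaging over $Y'$. This function is paired with $\nabla\phi$ or its transpose. Both sums are therefore at most $Ce^{-u}N\|A\|\,\|\nabla\phi\|_2$. Integrating over $u$ and using \eqref{small} proves \eqref{avg}.

By \eqref{ibp} and \eqref{wick},
\[
\overline M=\overline{Q\Theta}=g\alpha R+\sum_{\kappa'}\cO(1)\,\tau(R_{\kappa'})\,1_m .
\]
The trace terms contribute $\cO(\lambda N^2\|A\|)$ to $\Lambda_A$, by \eqref{CS} and \eqref{traces}. Substituting in \eqref{step1} and using $s\lambda\le\eps$ proves the first relation.

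For the second relation, exchange the two sides. Every word in $\sL_R\Theta$ contains exactly one factor $Q_{\kappa'}$, and all its other letters are outer. This is the only property of the words used above. (The projections that select the blocks of $b$ are absorbed into $M_1$ and $M_2$.)
\end{proof}

\subsection{Entanglement rate}

Let $p_k$ be the Schmidt weights of $\phi$, and put $\omega_{kl}=\log(p_l/p_k)$. We take matrix elements of inner and outer operators in the respective real Schmidt bases. Then
\begin{equation}\label{rate}
\frac{dS}{d\sigma}=\sum_{\kappa,e}g_\kappa\sum_{p_k,p_l>0}\sqrt{p_kp_l}\;\omega_{kl}\,(Q_{\kappa e}-2L_{\kappa e})_{kl}\,(R_{\kappa e})_{kl}
\end{equation}
holds in integrated form. To justify it, replace $-p\log p$ by $\theta\log\theta-(p+\theta)\log(p+\theta)$ with $\theta>0$. The reduced state is continuously differentiable in trace norm. Differentiating with \eqref{gen} and antisymmetrizing in $k,l$ gives \eqref{rate}, with $\omega_{kl}$ replaced by $\log\frac{p_l+\theta}{p_k+\theta}$. Its modulus is at most $|\omega_{kl}|$, and $\sqrt{p_kp_l}\,|\omega_{kl}|\le p_k+p_l$. The sum is thus dominated, uniformly in $\sigma$, by products of norms such as $\|(Q_e-2L_e)\phi\|_2\|R_e\phi\|_2$. We may let $\theta\downarrow0$, using monotone convergence for the entropies.

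\begin{lemma}\label{ratelemma}
The contribution of a channel to \eqref{rate} is
\[
-N^2r^2\,\frac d{ds}\eta(\nu s^2)+\cO(N^2\eps\log^2s).
\]
\end{lemma}

\begin{proof}
Put $t=s\sqrt\nu$ and $\ell=\log(1/t)$, and normalize
\[
q=Q/\sqrt\alpha,\qquad q'=\sgn(g)\,R/\sqrt\beta .
\]
Cut off $q$ and $q'$ outside the inner and outer factors of $\cB_{K+3}$. This does not change their action on $\phi$, and it makes them test families of bounded norm.

Complete the two Schmidt bases using vectors of weight zero. If necessary, enlarge both Hilbert spaces so that the bases have the same index set, and extend operators by zero. We identify the two sides through these bases. Any test family can then be used on either side.

For families of symmetric matrices, define
\[
[A,A']=\frac1{N^2}\sum_{e,k,l}\frac{p_k+p_l}2\,A_{e,kl}A'_{e,kl},\qquad
y_{kl}=\frac{\sqrt{p_kp_l}}{t(p_k+p_l)}=\frac1{2t\cosh(\omega_{kl}/2)} .
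\]
We set $y_{kl}=0$ and $y_{kl}\omega_{kl}=0$ if $p_kp_l=0$. Functions of $y$ and $\omega$ act by entrywise multiplication. Note that $0\le y\le1/2t$.

For an outer family, $\Lambda_A(q)=2tN^2[A,yq]$ and $\Lambda_A(q')=N^2[A,q']$. For an inner family, $q$ and $q'$ exchange roles. Thus \eqref{rel} says that $[A,yq+q']$ and $[A,yq'+q]$ are $\cO(\eps\|A\|/t)$. With $q_\pm=q\pm q'$, we obtain
\begin{equation}\label{key}
[A,(y\pm1)q_\pm]=\cO(\eps\|A\|/t).
\end{equation}

We use three test families in \eqref{key}: $q_+$, $q_-$ and $\frac{y-1}{y+1}q_-$. To bound the norm of the last one, write $\frac{y-1}{y+1}=2f(\omega)-1$, where
\[
f(\omega)=\frac1{1+2t\cosh(\omega/2)} .
\]
We have $|f'|\le f\le1$ and $\int f\le C\ell$. Hence $\|\hat f\|_{1}\le C(\|f\|_2+\|f'\|_2)\le C\ell$. On the support of the reduced state $\rho$, entrywise multiplication by $f(\omega)$ is an integral of conjugations by $\rho^{iu}$ with weight $\hat f(u)$. Off that support it vanishes. So this family has norm at most $C\ell$.

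With $\chi=(y-1)^2/(y+1)$, the three tests give
\begin{equation}\label{three}
[q_+,(1+y)q_+]\le\frac{C\eps}t,\qquad|[q_-,(y-1)q_-]|\le\frac{C\eps}t,\qquad[q_-,\chi q_-]\le\frac{C\eps\ell}t .
\end{equation}
These bounds say that the weight is concentrated near $y=1$, that is, near $|\omega|=2\ell$. By \eqref{norms}, $[q_+,q_+]+[q_-,q_-]=4r^2+\cO(\lambda)$. Since $t\lambda\le C\eps$, it follows that
\begin{equation}\label{mass}
[q_-,q_-]=4r^2+\cO(\eps/t),\qquad[q_\pm,q_\pm]\le C .
\end{equation}

Next, $|\omega|=2\ell-2\log y-2\log(1+e^{-|\omega|})$ and $e^{-|\omega|}\le2ty$. Treating $y\le2$ and $y\geq2$ separately shows that
\[
|y\log y-(y-1)|\le C\ell\chi,\qquad ty^2\le C(t+\chi).
\]
Consequently,
\begin{equation}\label{elem}
\begin{gathered}
y|\omega|=2\ell+2(\ell-1)(y-1)+\cO(t+\ell\chi),\\
y|\omega|\le C\ell(1+y),\qquad t^2y^2\omega^2\le C\ell^2(t^2+t\chi).
\end{gathered}
\end{equation}

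The summand in \eqref{rate} is symmetric in $k,l$, so we may sum over $p_l>p_k$ and double. The terms with $Q$ give $N^2\sqrt\nu$ times
\[
2t\,[q,y|\omega|q']=\frac t2\Big([q_+,y|\omega|q_+]-[q_-,y|\omega|q_-]\Big)=-4r^2t\ell+\cO(\eps\ell^2),
\]
by \eqref{three}--\eqref{elem}.

The terms with $L$ are bounded in modulus by
\[
C\Big(\sum_{e,k,l}p_l\,L_{e,kl}^2\Big)^{1/2}\Big(\sum_e\sum_{p_l>p_k>0}p_k\,\omega_{kl}^2\,(q'_{e,kl})^2\Big)^{1/2}.
\]
The first factor is at most $\|\sL_Q\phi\|_2\le C\lambda N$. In the second, use $p_k\le2t^2y_{kl}^2(p_k+p_l)$ and $q'=(q_+-q_-)/2$. By \eqref{three}--\eqref{elem} and $\chi\le1+y$, this factor is at most $CN(\eps\ell^3)^{1/2}$. Since $\lambda\le\sqrt\eps$, the product is $\cO(N^2\eps\ell^2)$.

Finally, $\frac d{ds}\eta(\nu s^2)=4\sqrt\nu\,t\ell$, and $\nu$ is bounded above and away from zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{core}]
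The first flow preserves the entropy. Along the second, sum Lemma~\ref{ratelemma} over the channels and integrate from $s=\lambda$ to $s=0$. By \eqref{Fsum}, the entropy decreases by $N^2F_d(r,\lambda)+\cO(N^2\lambda\eps\log^2\lambda)$. The final entropy is smaller than this error.
\end{proof}

\section{Entanglement in the Yang--Mills ground state}\label{sec:end}

We now prove Theorem~\ref{main}. Call $x$ \emph{good} if
\begin{gather*}
\max|x_i|\le K,\qquad|m/N-r_B|\le r_0,\qquad\bP\big(\max_a\|Y_a\|>K\mid x\big)\le e^{-N},\\
\bE(|W|^2\mid x)\le N^2,\qquad\bE(|Z|^2\mid x)\le\eps^2N^2 .
\end{gather*}
By Lemmas~\ref{gs} and \ref{fraction} and Markov's inequality, $\bP(x\text{ not good})\le C\lambda^2$. For the last condition we use $p=8$, since $(\lambda^2/\eps)^8=\lambda^2$.

For all $x$ we have $\|\nabla\phi_x\|_2^2\le\bE(|W|^2\mid x)$. By \eqref{gibbs} with $\beta_0=\lambda$ and the Cauchy--Schwarz inequality,
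\[
\bE\big[S(\phi_x)\,1_{\text{not good}}\big]\le C\log\frac1\lambda\cdot\lambda\,(\bE|W|^4)^{1/2}+C\lambda^4N^2\le CN^2\lambda^3\log\frac1\lambda .
\]

For good $x$, choose a smooth cutoff $0\le\vartheta(Y)\le1$ with $|\nabla\vartheta|\le1$. Let it equal $1$ when $\max_a\|Y_a\|\le K$, and $0$ when $\max_a\|Y_a\|\geq K+1$. The state $\phi=\vartheta\phi_x/\|\vartheta\phi_x\|_2$ is supported in $\cB_{K+1}$ and adapted to $\lambda\Phi$. So Proposition~\ref{core} applies to it.

To remove the cutoff we use Winter's continuity bound \cite[Lemma 15]{Winter}. If two states have mean occupation number at most $n$ and trace distance at most $\theta\le1/2$, their entropies differ by at most
\[
2\theta\,S_{\rm th}(n/\theta)+h_2(\theta).
\]
Here $S_{\rm th}$ is the thermal entropy at the indicated mean occupation number, and $h_2$ is the binary entropy. In our case there are $\cO(N^2)$ oscillators, $n=\cO(N^2)$ and $\theta=\cO(e^{-N/2})$. Hence $S(\phi)-S(\phi_x)\to0$, uniformly over good $x$.

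On $|r-r_B|\le r_0$, both $F_d$ and $\partial_rF_d$ are $\cO(\lambda^2\log\frac1\lambda)$. By Lemma~\ref{fraction}, replacing $m/N$ by $r_B$ costs $\cO(\lambda^{8/3}\log\frac1\lambda)$ on average. Together with Lemma~\ref{freeze}, these estimates give
\[
\left|\frac{S_B}{N^2}-F_d(r_B,\lambda)\right|\le C\Big(\lambda^{11/4}\log^2\lambda+\lambda^{8/3}\log\frac1\lambda+\frac{\log N}N\Big)+o(1),
\]
where $o(1)\to0$ as $N\to\infty$ at fixed $\lambda$. This proves Theorem~\ref{main}. \qed

\subsection{Entanglement of a fixed block}

One can also leave the gauge unfixed and split the matrix entries, as in the extended Hilbert space approach of Ref.~\cite{GHJP}. Take the upper $m\times m$ blocks of all $D\geq2$ matrices, with $m/N\to r\in(0,1)$. Proposition~\ref{core} then applies directly to the cut-off state $e^w$, with $D$ flavors and no $x$. The coefficient of the quadratic part of $\Phi$ plays no role in its proof. We obtain
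\[
\limsup_{N\to\infty}\left|\frac{S_{\rm block}}{N^2}-F_D(r,\lambda)\right|\le C\lambda^{11/4}\log^2\lambda .
\]

\section{Brief conclusion}

Interactions between matrices raise the target space entanglement entropy from order $\log N$ to order $N^2$, at any fixed small 't~Hooft coupling. The first two terms of the coefficient come from pairs of open strings, one on each side of the cut. There are $r^2N^2$ such pairs in each of the $D(D-1)$ channels. In contrast with free fermions, the number and the positions of the endpoints of $B$ enter these terms only through $r_B$.

We have not shown that $S_B/N^2$ converges at fixed $\lambda$, only that all its limit points obey Theorem~\ref{main}. The theorem concerns a massive bosonic model at weak coupling, so it does not test the strong coupling area formula conjectured for D0 branes \cite{DKMT}. It does show that an area law in this model cannot come from the first two orders in the coupling.

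\end{document}
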